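# Bounding, Splitting, and Mad Families of Size $\aleph_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle asked whether $\mathfrak b=\mathfrak s=\aleph_1$ implies $\mathfrak a=\aleph_1$. We prove that it does in every ccc extension of a model of CH, and in every extension of such a model by a countable support iteration, of length at most $\omega_2$, of proper forcings of size $\aleph_1$. No definability is required of the forcings. The implication also follows from the stick principle, and it holds after one Cohen real is added to an arbitrary model. The main step assembles splitting sets into partitions with infinitely many pieces, in such a way that a bad choice never undoes an earlier good one. We do not decide the question in ZFC alone.

## 1. Introduction

Blass [1] called attention to cardinal characteristics with definitions of a particularly simple form: the least size of a set $\mathcal X$ of reals such that every real is related to some member of $\mathcal X$ by a fixed relation of low complexity. Three examples concern us.

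The *bounding number* $\mathfrak b$ is the least size of a subset of ${}^\omega\omega$ that is unbounded under eventual domination. The *dominating number* $\mathfrak d$ is the least size of a cofinal subset. The *splitting number* $\mathfrak s$ is the least size of a family $\mathcal S$ such that each infinite $x\subseteq\omega$ has both $x\cap S$ and $x-S$ infinite for some $S\in\mathcal S$.

The *almost disjointness number* $\mathfrak a$ is the least size of an infinite maximal almost disjoint (mad) family of infinite subsets of $\omega$. Its definition is not of the simple form, because the members of the family constrain one another. Whether it can be put in that form is part of Question 2 of [1]. Our concern is a related question: which simple characteristics, when equal to $\aleph_1$, make $\mathfrak a$ equal to $\aleph_1$?

Since $\mathfrak b\le\mathfrak a$, it is necessary that $\mathfrak b=\aleph_1$. Shelah [11] showed that this is not sufficient. Other models of $\aleph_1=\mathfrak b<\mathfrak a$ were built by Brendle [2] and by Guzmán and Kalajdzievski [5]. In the positive direction, Pelayo Gómez [8] recently solved Roitman's problem by proving that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$. Both $\mathfrak b$ and $\mathfrak s$ lie below $\mathfrak d$, and $\mathfrak s$ is large in the models just mentioned. This leaves Brendle's question ([4, Problem 206]; see also [3]):

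$$\text{Does }\mathfrak b=\mathfrak s=\aleph_1\text{ imply }\mathfrak a=\aleph_1\,?$$

The parametrized diamond $\diamondsuit(\mathfrak b)$ of Moore, Hrušák, and Džamonja [7] yields $\mathfrak a=\aleph_1$ in many models obtained by iterating definable forcings. It does not apply to iterations designed to destroy mad families, whose iterands depend on the families being destroyed.

The purpose of this paper is to show that the standard iterations cannot give a negative answer, however the iterands are chosen. By Theorem 9, the implication holds in every ccc extension of a model of CH. This includes finite support, matrix, and template iterations of any length. It also holds after any countable support iteration, of length at most $\omega_2$, of proper forcings of size $\aleph_1$ over a model of CH.

The proof uses one hypothesis beyond $\mathfrak b=\mathfrak s=\aleph_1$, a weak guessing principle that is true in all these models. We have not been able to remove it, so Brendle's question remains open in ZFC.

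Section 2 contains definitions and two elementary lemmas. In Section 3 we introduce the guessing principle and give four sufficient conditions for it. In Section 4 we use it to bound Raghavan's partition splitting number [9] by $\max\{\mathfrak b,\mathfrak s\}$. The mad family is constructed in Section 5, and Section 6 lists some questions.

## 2. Definitions and Basic Properties

"Almost all" means "all but finitely many", and $\subseteq^*$ is inclusion modulo a finite set.

A *stream* is a sequence $(t_k)_{k\in\omega}$ of nonempty finite subsets of $\omega$ with $\min t_k\to\infty$. A set $S$ *block-splits* the stream if infinitely many $t_k$ are included in $S$ and infinitely many are disjoint from $S$.

We use the theorem of Kamburelis and Węglorz [6] that $\max\{\mathfrak b,\mathfrak s\}$ is the least size of a family $\mathcal S$ such that every partition of $\omega$ into finite intervals is block-split by a member of $\mathcal S$. Fix such a family, consisting of infinite, coinfinite sets.

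Any countably many streams are block-split by a single member of $\mathcal S$. To see this, choose a partition whose $k$th interval includes a term of each of the first $k+1$ streams.

Let $E\subseteq\omega$ be infinite with $0\in E$. The *$E$-windows* are the intervals $[e,e')$, where $e<e'$ are consecutive members of $E$. If $E'\subseteq^*E$, then almost every $E'$-window is a union of $E$-windows, and almost every $E$-window is included in an $E'$-window.

For $T\in\mathcal S$, call $E$ *$T$-sparse* if no interval included in $T$ or in $\omega-T$ contains two points of $E$. Every infinite set containing $0$ has a $T$-sparse infinite subset containing $0$.

**Lemma 1.** *For every stream $(t_k)$ there is $T\in\mathcal S$ such that, whenever $E$ is $T$-sparse, infinitely many of the $t_k$ are included in $E$-windows.*

*Proof.* Passing to a subsequence, assume $\max t_k<\min t_{k+1}$. Let $T$ block-split the stream of intervals $[\min t_{2j},\max t_{2j+1}]$. Each such interval that is included in $T$ contains at most one point of $E$. So one of $t_{2j}$ and $t_{2j+1}$ is included in an $E$-window. ∎

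**Definition** (Raghavan [9]). $\mathfrak s(\mathfrak{pr})$ is the least size of a family of functions $c:\omega\to\omega$ such that, for each infinite $x\subseteq\omega$, some $c$ in the family takes every value infinitely often on $x$.

Like $\mathfrak b$ and $\mathfrak s$, this is a uniform $\Pi^0_2$-characteristic in the sense of [1]. Clearly $\mathfrak s\le\mathfrak s(\mathfrak{pr})$. As far as we know, it is open whether the two are always equal.

**Lemma 2.** *Assume $\mathfrak b=\mathfrak s=\aleph_1$.*

(a) *There are infinite sets $E_\alpha$ $(\alpha<\omega_1)$, containing $0$, with $E_\alpha\subseteq^*E_\beta$ for $\beta<\alpha$, such that the following holds. For every stream and all sufficiently large $\alpha$, infinitely many terms of the stream are included in $E_\alpha$-windows.*

(b) *If also $\mathfrak s(\mathfrak{pr})=\aleph_1$, then there is a family $\mathcal C$ of $\aleph_1$ functions such that, for any countably many infinite sets, some $c\in\mathcal C$ takes every value infinitely often on each of them.*

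*Proof.* (a) Write $\mathcal S=\{T_\alpha\mid\alpha<\omega_1\}$. Choose $E_\alpha$ to be $T_\alpha$-sparse and almost included in all the earlier sets. Lemma 1 gives the conclusion for some $\alpha$, and it persists for larger $\alpha$.

(b) Let $j_\alpha(n)=j$ when $n$ lies in the $j$th $E_\alpha$-window. Let $\mathcal C$ consist of the functions $c\circ j_\alpha$, where $c$ ranges over a witness to $\mathfrak s(\mathfrak{pr})=\aleph_1$.

Given infinite sets $x_n$, choose a stream such that $t_k$ meets $x_0,\dots,x_k$. Choose $\alpha$ by (a), and let $y$ be the infinite set of those $j$ for which the $j$th $E_\alpha$-window includes some $t_k$. Then $y\subseteq^* j_\alpha[x_n]$ for all $n$. So any $c$ that takes every value infinitely often on $y$ gives a function $c\circ j_\alpha$ as required. ∎

## 3. A Guessing Principle

**Definition.** For an uncountable cardinal $\kappa$, $\mathrm G(\kappa)$ asserts that there is a family $\mathcal Z$ with the following properties.

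1. $\mathcal Z$ consists of at most $\kappa$ sequences, each of countable ordinal length and with terms in $\kappa$. It is closed under initial segments.
2. For every $F:[\mathcal Z]^{\le\omega}\to\kappa$, there is $Z\in\mathcal Z$ such that, for infinitely many $i\in\operatorname{dom}Z$,
$$Z(i)=F(\mathcal Y)\quad\text{for some countable }\mathcal Y\subseteq\mathcal Z\text{ with }Z{\restriction}i\in\mathcal Y.\tag{$*$}$$

Think of $F(\mathcal Y)$ as a move that is good after each of the positions in $\mathcal Y$. The principle asks for a play containing infinitely many good moves. They may be separated by countably many bad moves, and we need not know which moves are the good ones.

The *stick principle* says that there are $\aleph_1$ countably infinite subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ includes one of them.

**Proposition 3.**

(a) *If $\kappa^{\aleph_0}=\kappa$, then every ccc forcing forces $\mathrm G(\kappa)$.*

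(b) *Let $V$ be an inner model of ZFC + CH with the correct $\omega_1$. Suppose that each subset of $\omega_1$ belongs to an extension $V[H]$, where $H$ is $V$-generic for a forcing of size at most $\aleph_1$ in $V$. Then $\mathrm G(\aleph_1)$ holds.*

(c) *The stick principle implies $\mathrm G(\aleph_1)$.*

(d) *Adding one Cohen real forces $\mathrm G(\aleph_1)$.*

*Proof.* (a) Let $\mathcal Z$ be the ground model's set of all countable sequences from $\kappa$. Let $p$ force that $\dot F$ is a function as in the definition. In the ground model, recursively define a sequence $Z$ of length $\omega_1$ and conditions $q_i\le p$ such that
$$q_i\Vdash\dot F(\{Z{\restriction}i\})=Z(i).$$

Some $q\le p$ forces that uncountably many $q_i$ belong to the generic filter. Otherwise, by the countable chain condition, $p$ would force a fixed countable bound on such $i$, and $q_i$ for larger $i$ would contradict this. So $q$ forces that a countable initial segment of $Z$ satisfies $(*)$ infinitely often. All such segments belong to $\mathcal Z$.

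(b) Let $\mathcal Z$ be $V$'s set of all countable sequences from $\omega_1$. Given $F$, the function $z\mapsto F(\{z\})$ is coded by a subset of $\omega_1$. It is therefore the value of a name $\dot f$ in some extension $V[H]$ as in the hypothesis. We may assume that every condition forces $\dot f:\mathcal Z\to\omega_1$.

In $V$, list the conditions as $p_i$ $(i<\omega_1)$, each one cofinally often. Recursively choose $Z(i)$ and $q_i\le p_i$ so that $q_i$ forces $\dot f(Z{\restriction}i)=Z(i)$. Every tail of the sequence of $q_i$'s is dense, so $q_i\in H$ for cofinally many $i$. Again, a countable initial segment of $Z$ is as required.

(c) Let $\mathcal Z$ consist of the finite sequences from $\omega_1$, the constant $\omega$-sequences, and the increasing enumerations of the first $\omega$ elements of the sets given by the stick principle. Given $F$, let $\beta_\alpha=F({}^{<\omega}\alpha)$.

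If some $\beta$ equals $\beta_\alpha$ for cofinally many $\alpha$, then the constant sequence with value $\beta$ works. Otherwise we can choose $\alpha(\xi)$, for $\xi<\omega_1$, so that both $\alpha(\xi)$ and $\beta_{\alpha(\xi)}$ exceed $\beta_{\alpha(\eta)}$ for all $\eta<\xi$. One of the stick sets is included in $\{\beta_{\alpha(\xi)}\mid\xi<\omega_1\}$. The corresponding member of $\mathcal Z$ satisfies $(*)$ at every $i$.

(d) We use the familiar device of transferring a Cohen real $c\in{}^\omega\omega$ to each countable ordinal. Fix surjections $e_\delta:\omega\to\delta$ in the ground model, for $0<\delta<\omega_1$. Let $\mathcal Z$ consist of the finite sequences from $\omega_1$ and the sequences $e_\delta\circ c$.

Let $\dot F$ and a condition $p$ be given. There are $q\le p$ and an uncountable ground model set $Y$ such that $q$ decides a value $\beta_\alpha$ for $\dot F({}^{<\omega}\alpha)$ whenever $\alpha\in Y$. Choose a limit ordinal $\delta<\omega_1$ such that $Y\cap\delta$ is cofinal in $\delta$ and $\beta_\alpha<\delta$ for all $\alpha\in Y\cap\delta$.

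Given $r\le q$, choose $\alpha\in Y\cap\delta$ above all terms of $e_\delta\circ r$, and choose $k$ with $e_\delta(k)=\beta_\alpha$. Then $r^\frown k$ forces $(*)$ for $Z=e_\delta\circ c$ and $i=|r|$. So $q$ forces that $(*)$ holds for this $Z$ infinitely often. ∎

## 4. From Splitting Sets to Splitting Partitions

Given an infinite set, we can split it, split the pieces, and continue. The trouble is that the resulting sequence of splitting sets need not belong to any small family fixed in advance. The principle $\mathrm G(\kappa)$ supplies a sequence in which infinitely many of the choices are right. We must combine these choices so that the wrong ones do no harm. We do so by adding characteristic functions at ever coarser scales, with a coherence requirement like the one in the construction of a Hausdorff gap.

**Theorem 4.** *If $\max\{\mathfrak b,\mathfrak s\}\le\kappa$ and $\mathrm G(\kappa)$ holds, then $\mathfrak s(\mathfrak{pr})\le\kappa$.*

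*Proof.* A *move* is a pair $(S,T)\in\mathcal S\times\mathcal S$. Using a surjection from $\kappa$ onto the set of moves, we regard the members of a witness $\mathcal Z$ to $\mathrm G(\kappa)$ as sequences of moves.

To each countable sequence $z$ of moves we assign an infinite set $E_z$ containing $0$ and a function $P_z:\omega\to\omega$. We refer to the $E_z$-windows as *$z$-windows*. We require that, for every initial segment $y$ of $z$,

1. $E_z\subseteq^*E_y$, and
2. $P_z-P_y$ is constant on almost every $y$-window.

The definition is by recursion on the length of $z$. For the empty sequence, take $E_z=\omega$ and $P_z=0$.

If $z=y^\frown(S,T)$, let $E_z$ be a $T$-sparse infinite subset of $E_y$ containing $0$. Let $P_z=P_y+1$ on the $y$-windows that are included in $S$, and let $P_z=P_y$ elsewhere. Requirement 2 holds for $y$ by definition. It holds for a shorter segment $y'$ because almost every $y'$-window is included in a $y$-window.

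If $z$ has limit length, choose an increasing sequence of proper initial segments $y_k$ with union $z$. Choose $0=n_0<n_1<\cdots$ so that, for all $i\le k$, we have $n_k\in E_{y_i}$ and $P_{y_k}-P_{y_i}$ is constant on every $y_i$-window beyond $n_k$. Put
$$E_z=\{n_k\mid k\in\omega\},\qquad P_z=P_{y_k}\ \text{ on }[n_k,n_{k+1}).$$
Each $y_i$-window beyond $n_i$ is included in some $[n_k,n_{k+1})$ with $k\ge i$. This gives both requirements for the $y_i$, and hence for all proper initial segments.

We shall show that, for each infinite $x$, there is $Z\in\mathcal Z$ such that $P_Z$ takes values in every residue class, for every modulus, infinitely often on $x$. This suffices. Indeed, if $c_Z(n)$ is the exponent of $2$ in $P_Z(n)+1$, then $c_Z$ takes every value infinitely often on $x$, and there are at most $\kappa$ functions $c_Z$.

Fix $x$. For $m\ge1$, say that $A\subseteq\mathbb Z/m\mathbb Z$ is *realized at $z$* if infinitely many $z$-windows $w$ satisfy
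$$A\subseteq\{P_z(n)\bmod m\mid n\in x\cap w\}.$$
Let $r_m(z)$ be the largest size of a set realized at $z$. By the pigeonhole principle, $r_m(z)\ge1$.

**Claim 1.** *If $y$ is an initial segment of $z$, then $r_m(y)\le r_m(z)$.*

Suppose $A$ is realized at $y$. On almost every witnessing $y$-window, $P_z-P_y$ is constant. On infinitely many of them, the constant has the same residue $a$ modulo $m$. Almost all of these windows are included in $z$-windows, and a $z$-window can include only finitely many of them. So $A+a$ is realized at $z$, and the claim is proved.

Call a move $(S,T)$ *good after $z$* if, for every $m$ and every $A\subseteq\mathbb Z/m\mathbb Z$ realized at $z$, the set $A\cup(A+1)$ is realized at $z^\frown(S,T)$.

**Claim 2.** *For any countable set $\mathcal Y$ of sequences, some move is good after every $z\in\mathcal Y$.*

We may assume $\mathcal Y\ne\emptyset$. List in an $\omega$-sequence the triples $(z,m,A)$ such that $z\in\mathcal Y$ and $A\subseteq\mathbb Z/m\mathbb Z$ is realized at $z$. For each triple, the witnessing $z$-windows form a stream. Let $S\in\mathcal S$ block-split all these streams.

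For each of the first $k+1$ triples, choose two witnessing windows beyond $k$, one included in $S$ and one disjoint from $S$. Let $t_k$ be the union of these windows. Choose $T$ for the stream $(t_k)$ by Lemma 1.

Consider one of the triples $(z,m,A)$, and put $z'=z^\frown(S,T)$. Since $E_{z'}$ is $T$-sparse, infinitely many $t_k$ are included in $z'$-windows. For large $k$, such a $z'$-window includes two witnessing windows for our triple. On one of them $P_{z'}=P_z$, and on the other $P_{z'}=P_z+1$. Thus $A\cup(A+1)$ is realized at $z'$, and the claim is proved.

Let $F(\mathcal Y)$ be a move given by Claim 2. By $\mathrm G(\kappa)$, there is $Z\in\mathcal Z$ such that $Z(i)$ is good after $Z{\restriction}i$ for infinitely many $i$. A nonempty proper subset $A$ of $\mathbb Z/m\mathbb Z$ is properly included in $A\cup(A+1)$. So each good move increases $r_m$, unless $r_m$ already equals $m$. By Claim 1, $r_m$ never decreases along $Z$. Therefore $r_m(Z)=m$ for every $m$, as required. ∎

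Let $\operatorname{cov}^*(\mathcal Z_0)$ be the least size of a family of sets of asymptotic density zero such that each infinite subset of $\omega$ meets one of them in an infinite set. Raghavan [9] proved that $\operatorname{cov}^*(\mathcal Z_0)\le\max\{\mathfrak b,\mathfrak s(\mathfrak{pr})\}$.

**Corollary 5.** *In every ccc extension of a model of GCH, both $\mathfrak s(\mathfrak{pr})$ and $\operatorname{cov}^*(\mathcal Z_0)$ are at most $\max\{\mathfrak b,\mathfrak s\}$.*

*Proof.* Let $\kappa=\max\{\mathfrak b,\mathfrak s\}$ in the extension. Since $\mathfrak b$ and $\mathfrak s$ have uncountable cofinality, $\kappa^{\aleph_0}=\kappa$ in the ground model. Apply Proposition 3(a), Theorem 4, and Raghavan's inequality. ∎

## 5. A Mad Family of Size $\aleph_1$

Until the end of the proof of Theorem 8, assume $\mathfrak b=\mathfrak s=\aleph_1$ and $\mathrm G(\aleph_1)$. By Theorem 4, both parts of Lemma 2 apply. Fix $E_\alpha$ and $\mathcal C$ as there, and call the $E_\alpha$-windows *$\alpha$-windows*. Fix also an unbounded family $\mathcal H$ of $\aleph_1$ nondecreasing functions in ${}^\omega\omega$.

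We shall build the mad family by a recursion of length $\omega_1$ in which later sets are kept small with respect to structures listed earlier. Recursions of this general kind were used for the closed almost disjointness number by Raghavan and Shelah [10] and by Brendle and Raghavan [3].

Let $q:\omega\to{}^\omega2$ have dense range. List the functions $q\circ c$, for $c\in\mathcal C$, as $f_\alpha$ $(\alpha<\omega_1)$, each one cofinally often. For each $\alpha$, fix a surjection $e_\alpha:\omega\to\alpha+1$ with $e_\alpha(0)=\alpha$.

**Definition.** An *$n$-pattern* is a function $\pi:{}^n2\times(n+1)\to{}^n2$ with $\pi(s,0)=s$ for all $s$. Given $\alpha$, an $\alpha$-window $w$, and an $n$-pattern $\pi$, the associated *boxes* are the sets
$$\{m\in w\mid f_{e_\alpha(i)}(m){\restriction}n=\pi(s,i)\text{ for all }i\le n\},\qquad s\in{}^n2.$$
We always count these as $2^n$ boxes, indexed by $s$, although some may be empty.

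A *grid* $\sigma$ of *level* $\alpha$ consists of an infinite set of $\alpha$-windows, called the windows of $\sigma$, together with an $n_\sigma(w)$-pattern for each window $w$ of $\sigma$. We require that $n_\sigma(w)\to\infty$.

A set *fills* a window of $\sigma$ if it meets all the boxes of that window. It fills $\sigma$ if it fills infinitely many windows of $\sigma$. A set is *$\sigma$-thin* if the proportion of the boxes of $w$ that it meets tends to $0$ as $w$ runs through the windows of $\sigma$.

The $\sigma$-thin sets form an ideal containing the finite sets. In a grid of level $\alpha$, the function $f_\alpha{\restriction}n$ has the constant value $s$ on the box with index $s$. For each $\beta\le\alpha$, the pattern also prescribes the value of $f_\beta{\restriction}n$ on each box, once $n$ is large enough.

**Lemma 6.** *There is a family of at most $\aleph_1$ grids such that every infinite subset of $\omega$ fills one of them.*

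*Proof.* Identify the set of all patterns with $\omega$ and, for each $\alpha$, the set of $\alpha$-windows with $\omega$. Then each $c\in\mathcal C$ assigns a pattern to each $\alpha$-window.

For $\alpha<\omega_1$, $c\in\mathcal C$, and $h\in\mathcal H$, consider the $\alpha$-windows $w$ such that $\max w<h(n)$, where $c(w)$ is an $n$-pattern. Each value of $n$ occurs for only finitely many of these windows. So if there are infinitely many of them, they form a grid with the patterns $c(w)$. Take all grids obtained in this way.

Let $x$ be infinite. One of the functions $f=q\circ c$ maps every cofinite subset of $x$ onto a dense subset of ${}^\omega2$. Choose a stream of sets $t_k\subseteq x$ such that $f(m){\restriction}k$ takes all $2^k$ values as $m$ ranges over $t_k$. By Lemma 2(a), there is $\alpha$ such that $f_\alpha=f$ and infinitely many $t_k$ are included in $\alpha$-windows.

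Fix $n$. In infinitely many $\alpha$-windows $w$, we can choose points $m_s\in x\cap w$ with $f_\alpha(m_s){\restriction}n=s$ for all $s\in{}^n2$. These points determine the $n$-pattern
$$\pi(s,i)=f_{e_\alpha(i)}(m_s){\restriction}n,$$
and $x$ meets all the associated boxes in $w$. There are only finitely many $n$-patterns, so one pattern $\pi_n$ occurs for an infinite set $W_n$ of windows.

By Lemma 2(b), there is $c'\in\mathcal C$ such that, for each $n$, some $w_n\in W_n$ has $c'(w_n)=\pi_n$. Choose $h\in\mathcal H$ with $h(n)>\max w_n$ for infinitely many $n$. The windows $w_n$ are distinct, so $x$ fills the grid obtained from $\alpha$, $c'$, and $h$. ∎

**Lemma 7.** *Let $\sigma$ be a grid, $\mathcal T$ a countable set of grids, and $\mathcal B$ a countable family of $\sigma$-thin sets. One can choose a box in each window of $\sigma$ so that the union $A$ of the chosen boxes is $\tau$-thin for all $\tau\in\mathcal T$ and has finite intersection with every member of $\mathcal B$.*

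*Proof.* Let $\alpha$ be the level of $\sigma$. Write $\mathcal B\cup\{\emptyset\}=\{B_j\mid j\in\omega\}$. Partition $\omega$ into consecutive intervals $I_i$ with $|I_i|=i+1$, and put $L_j=\min I_j$.

List the members of $\mathcal T$ of level greater than $\alpha$ as $\tau_0,\tau_1,\dots$, each one infinitely often. If there are none, take all the sequences $y_w$ below to be zero.

Fix $i$. For almost every window $v$ of $\tau_i$, the pattern of $v$ prescribes the value of $f_\alpha(m){\restriction}I_i$ on each box of $v$. For such $v$, choose $u_i(v)\in{}^{I_i}2$ that is prescribed for a proportion at most $2^{-(i+1)}$ of the boxes of $v$.

For each window $w$ of $\sigma$, define $y_w\in{}^\omega2$ as follows. If $w$ is included in a window $v$ of $\tau_i$ for which $u_i(v)$ is defined, let $y_w{\restriction}I_i=u_i(v)$. Otherwise let $y_w{\restriction}I_i$ be zero.

For each fixed $j$, almost all windows $w$ of $\sigma$ satisfy:

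1. $L_j\le n_\sigma(w)$, and
2. $B_0\cup\dots\cup B_j$ meets a proportion less than $2^{-L_j}$ of the boxes of $w$.

Choose $j(w)\to\infty$ so that, with finitely many exceptions, each $w$ satisfies both conditions for $j=j(w)$. The boxes of such a $w$ whose indices extend $y_w{\restriction}L_{j(w)}$ form a proportion $2^{-L_{j(w)}}$ of all its boxes. Choose one of them that is disjoint from $B_0\cup\dots\cup B_{j(w)}$. In the exceptional windows, choose arbitrarily.

The union $A$ of the chosen boxes has finite intersection with each $B_j$. It remains to check that $A$ is $\tau$-thin for $\tau\in\mathcal T$.

Suppose first that the level of $\tau$ exceeds $\alpha$, and fix $i$ with $\tau_i=\tau$. For almost every window $v$ of $\tau$, the value $u_i(v)$ is defined, $v$ is a union of $\alpha$-windows, and every window $w$ of $\sigma$ inside $v$ is non-exceptional and has $j(w)>i$. Then $f_\alpha(m){\restriction}I_i=u_i(v)$ for all $m\in A\cap v$. So $A$ meets a proportion at most $2^{-(i+1)}$ of the boxes of $v$. As $i$ can be taken arbitrarily large, $A$ is $\tau$-thin.

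Suppose next that the level of $\tau$ is $\beta\le\alpha$. Almost every window $v$ of $\tau$ is included in a single $\alpha$-window $w$. If $w$ is not a window of $\sigma$, then $A\cap v=\emptyset$. Otherwise $A\cap v$ is included in one box of $w$. Provided $v$ is far enough out, $f_\beta{\restriction}n_\sigma(w)$ is constant on that box. The boxes of $v$ are indexed by the values of $f_\beta{\restriction}n_\tau(v)$. Hence $A$ meets a proportion at most
$$2^{-\min\{n_\sigma(w),\,n_\tau(v)\}}$$
of them, and this tends to $0$. ∎

**Theorem 8.** *If $\mathfrak b=\mathfrak s=\aleph_1$ and $\mathrm G(\aleph_1)$ holds, then $\mathfrak a=\aleph_1$.*

*Proof.* List the grids of Lemma 6 as $\sigma_\xi$ $(\xi<\omega_1)$, starting with a grid $\sigma_0$ that is filled by $\omega$. List $\omega_1\times\mathcal H$ as $(\xi_\gamma,h_\gamma)$ $(\gamma<\omega_1)$, allowing repetitions, so that $\xi_\gamma\le\gamma$ for all $\gamma$.

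We recursively define sets $A_\gamma$, possibly finite, such that:

1. $A_\gamma\cap A_\eta$ is finite for all $\eta<\gamma$;
2. $A_\gamma$ is $\sigma_\zeta$-thin for all $\zeta\le\gamma$.

On reaching stage $\xi$, we fix a list $(B^\xi_i)_{i\in\omega}$ of the countable set $\{A_\eta\mid\eta<\xi\}\cup\{\emptyset\}$.

At stage $\gamma$, write $\xi=\xi_\gamma$ and $h=h_\gamma$. The sets $A_\eta$ with $\xi\le\eta<\gamma$ are $\sigma_\xi$-thin. Apply Lemma 7 to the grid $\sigma_\xi$, these sets, and $\mathcal T=\{\sigma_\zeta\mid\zeta\le\gamma\}$. Let $A$ be the resulting union of boxes, and put
$$A_\gamma=A-\bigcup_{i\in\omega}\bigl(B^\xi_i-h(i)\bigr),$$
where $h(i)$ is identified with $\{0,\dots,h(i)-1\}$. Then $A_\gamma\cap B^\xi_i\subseteq h(i)$ for every $i$. Together with Lemma 7, this gives both requirements.

Let $\mathcal A$ be the almost disjoint family of those $A_\gamma$ that are infinite. Suppose that an infinite set $x$ has finite intersection with every member of $\mathcal A$, and hence with every $A_\gamma$. Choose $\xi$ so that $x$ fills $\sigma_\xi$. For each $i$, choose a window $w_i$ of $\sigma_\xi$ that lies beyond $i$, is filled by $x$, and satisfies
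$$x\cap w_i\cap(B^\xi_0\cup\dots\cup B^\xi_i)=\emptyset.$$
Choose $h\in\mathcal H$ with $h(i)>\max w_i$ for infinitely many $i$, and choose $\gamma$ with $(\xi_\gamma,h_\gamma)=(\xi,h)$.

For each such $i$, the set $x\cap w_i$ is disjoint from every $B^\xi_j-h(j)$. For $j\le i$ this follows from the choice of $w_i$. For $j>i$ it holds because $h(j)\ge h(i)>\max w_i$. The box chosen in $w_i$ at stage $\gamma$ contains a point of $x$, since $x$ fills $w_i$. That point therefore belongs to $A_\gamma$. So $x\cap A_\gamma$ is infinite, a contradiction.

Thus $\mathcal A$ is maximal. Every finite union of its members is $\sigma_0$-thin, whereas no cofinite set is. So $\mathcal A$ is infinite, and $\mathfrak a\le|\mathcal A|\le\aleph_1$. ∎

**Theorem 9.** *The implication*
$$\mathfrak b=\mathfrak s=\aleph_1\ \Longrightarrow\ \mathfrak a=\aleph_1$$
*holds in each of the following:*

(a) *every ccc extension of a model of CH;*

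(b) *every extension of a model of CH by a countable support iteration, of length at most $\omega_2$, of proper forcings of size at most $\aleph_1$, and more generally every model satisfying the hypothesis of Proposition 3(b);*

(c) *every model of the stick principle;*

(d) *every extension obtained by adding one Cohen real.*

*Proof.* Combine Proposition 3 with Theorem 8. For (b), we use the standard facts that such an iteration preserves $\omega_1$ and has the $\aleph_2$-chain condition, and that each initial part of length less than $\omega_2$ has a dense subset of size at most $\aleph_1$ [12, Chapter III]. Each subset of $\omega_1$ is therefore added by an initial part with such a dense subset. ∎

**Corollary 10.** *If $\mathfrak b=\mathfrak s=\aleph_1$, then adding one Cohen real forces $\mathfrak a=\aleph_1$.*

*Proof.* By Theorem 9(d), it suffices to show that $\mathcal S$ block-splits every stream in the extension.

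Let $(\dot t_k)$ name a stream. For each Cohen condition $p$, form a ground model stream whose $j$th term lies beyond $j$ and is forced by some extension of $p$ to equal $\dot t_k$ for some $k\ge j$. Some $S\in\mathcal S$ block-splits all of these countably many streams. By density, $S$ is forced to block-split $(\dot t_k)$. ∎

**Remark.** Neither half of the hypothesis $\mathfrak b=\mathfrak s=\aleph_1$ can be dropped from Theorem 9(a). Brendle's model [2] has $\aleph_1=\mathfrak b<\mathfrak a$, and the Hechler model has $\aleph_1=\mathfrak s<\mathfrak b\le\mathfrak a$. Nor can $\aleph_1$ be replaced by $\aleph_2$, since Shelah [13] obtained $\aleph_2=\mathfrak d<\mathfrak a$ in a ccc extension of a model of CH.

## 6. Questions

1. Can $\mathrm G(\aleph_1)$ be removed from Theorem 8? This is Brendle's question itself. By Proposition 3(b), a forcing over a model of CH that preserves $\omega_1$ and gives a counterexample must add a subset of $\omega_1$ that lies in no extension by a forcing of size $\aleph_1$.

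2. Is $\mathfrak s(\mathfrak{pr})\le\max\{\mathfrak b,\mathfrak s\}$ provable in ZFC? The guessing principle entered the proof of Theorem 8 only through this inequality, so a positive answer would settle Question 1.

3. Is $\mathfrak b=\mathfrak s=\aleph_1$ consistent with the failure of $\mathrm G(\aleph_1)$?

4. Can adding one Cohen real lower $\mathfrak a$ to $\aleph_1$? If it cannot, then Corollary 10 answers Question 1 affirmatively.
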